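\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{{\mathfrak R}_{K\ge 0}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Wh}{Wh}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title{Souls, bounded geodesics, and pseudoisotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belegradek, Farrell and Kapovitch used pseudoisotopies to detect higher
homotopy groups of the space of complete nonnegatively curved metrics on an
open manifold, provided the normal sphere bundle of a soul admits no section.
We give a short proof of their theorem, including the continuous dependence of
the soul on the metric. The only results on nonnegative curvature that we need
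are the soul theorem and the existence of Sharafutdinov's retraction.
\end{abstract}
\maketitle

\section{Introduction}

Manifolds, diffeomorphisms, embeddings and metrics are of class $C^\infty$, and
spaces of these maps and metrics carry the topology of $C^\infty$ convergence
on compact sets.

For an open connected manifold $V$ we write $\RR(V)$ for the space of its
complete metrics of nonnegative sectional curvature. Each $h\in\RR(V)$ has an
orbit map
\[
\theta_h\colon\Diff V\to\RR(V),\qquad \theta_h(\phi)=(\phi^{-1})^*h .
\]
By~\cite{CG} the metric $h$ has a {\it soul}, a closed totally convex
submanifold whose normal bundle has total space diffeomorphic to $V$.
Following~\cite{BFK}, we say that $V$ is {\it indecomposable} if some soul of
some metric in $\RR(V)$ has a normal sphere bundle without sections.

Souls were used in~\cite{KPT, BKS} to tell apart components of $\RR(V)$.
Belegradek, Farrell and Kapovitch~\cite{BFK} reached the higher homotopy groups
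by means of pseudoisotopies. For a compact manifold $N$, let $P(\partial N)$ be
the pseudoisotopy group of its boundary, and let
$\iota_N\colon P(\partial N)\to\Diff N$ be the map that implants a
pseudoisotopy in a collar; see Section~\ref{sec: pseudo}. Homotopy groups of
topological groups are based at the identity, and $\pi_j(f)$ denotes the
homomorphism induced by a map $f$. We give a new proof of the main theorem
of~\cite{BFK}.

\begin{thm}\label{thm: main}
Suppose that the interior $V$ of a compact manifold $N$ is indecomposable. Let
$h\in\RR(V)$, and identify $N$ with a closed tubular neighborhood of the soul
of $h$. Then for every $k\ge 2$ the subgroup $\im\pi_k(\theta_h)$ of
$\pi_k(\RR(V),h)$ surjects onto $\ker\pi_{k-1}(\iota_N)$.
\end{thm}

The identification of $N$ is not displayed in the statement
of~\cite[Theorem 1.1]{BFK}, but it is made at the start of the proof
in~\cite[Section 4]{BFK}, and Theorem~\ref{thm: main} is what is established
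there. It is automatically possible if $\dim N\ge 6$ and
$\Wh(\pi_1\partial N)=0$. If the statement in~\cite{BFK} is read as also
covering compactifications of $V$ that are not diffeomorphic to the tubular
neighborhood, then that extra case is proved neither there nor here.
Remark~\ref{rmk: other N} gives what our argument yields for such $N$.

The kernel in Theorem~\ref{thm: main} is shown to be infinite for many $N$
in~\cite{BFK, BFJ}; we do not revisit these computations. The continuity of
souls, on which the theorem rests, is applied further in~\cite{Bel, BG}.

In~\cite{BFK} uniqueness and continuity of the soul are derived from Yim's
description of the space of souls~\cite{Yim}, Perelman's flat strip
theorem~\cite{Per}, and a lemma of~\cite{BKS} which in turn relies on Wilking's
smoothness theorem for the Sharafutdinov retraction and on Yamaguchi's
fibration theorem. We replace all of these by one observation. Geodesics in the
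souls of nearby metrics converge to bounded geodesics, and a bounded geodesic
that meets a soul cannot leave it.

On the topological side we follow the soul itself instead of a metric
neighborhood of it, and then linearize the diffeomorphisms that preserve it.
This makes it unnecessary to prove continuity of the normal injectivity radius,
or to identify $\iota_N$ with a looped classifying map.

Several ingredients are borrowed. The idea of confining souls by making them
intersect and bounding their diameters is due to Kapovitch, Petrunin and
Tuschmann~\cite{KPT}; see also~\cite{BKS}. The behavior of geodesics that meet
a soul goes back to Cheeger and Gromoll, cf.~\cite[Section 5]{CG}. The
linearization is the usual proof of uniqueness of tubular neighborhoods.
From~\cite{BFK} we keep the plan of composing $\theta_h$ with a map defined by
souls, the use of exponential maps to obtain smooth convergence, and the two
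restriction fibrations of Section~\ref{sec: pseudo}.
\vspace{5pt}

{\bf Structure of the paper.} Section~\ref{sec: input} collects the geometric
statements, which are proved in Section~\ref{sec: souls}. In
Section~\ref{sec: proof} we deduce Theorem~\ref{thm: main} with the help of an
exact sequence established in Section~\ref{sec: pseudo}.

\section{Geometric input for Theorem~\ref{thm: main}}
\label{sec: input}

A soul $S$ of $g\in\RR(V)$ is a closed connected totally convex, and hence
totally geodesic, submanifold. We quote three classical facts about it.
\begin{itemize}
\item[(A)] The construction of $S$ in~\cite[Section 1]{CG} provides a convex
function $b$ on $V$ and compact totally convex sets
$C_0\supset\dots\supset C_m=S$ as follows. The set $C_0$ is a sublevel set of
$b$. For $i<m$ the distance to the (intrinsic) boundary $\partial C_i$ is a
concave function on $C_i$, and $C_{i+1}$ is the set where it is maximal.
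\item[(B)] There is a diffeomorphism from the total space of the normal bundle
of $S$ onto $V$ that is the identity on $S$~\cite{CG, Poor}. Thus we may regard
$V$ as a Euclidean vector bundle with zero section $S$.
\item[(C)] There is a retraction $V\to S$ that does not increase
$g$-distances~\cite{Sha}.
\end{itemize}
In Section~\ref{sec: souls} we draw two consequences.
\begin{itemize}
\item[(i)] If $V$ is indecomposable, then any two souls intersect, whether they
belong to the same metric or not.
\item[(ii)] A geodesic $\gamma\colon\mathbb R\to (V,g)$ that stays in a compact
set and meets a soul of $g$ is contained in that soul.
\end{itemize}

Let $\mathcal X(V)$ be the space of closed submanifolds of $V$, that is, the
disjoint union of the quotients $\Emb(Q,V)/\Diff Q$ over the diffeomorphism
types of closed manifolds $Q$. From (i) and (ii) we obtain the following
result, which is~\cite[Theorem 2.1]{BFK}.

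\begin{thm}\label{thm: cont}
If $V$ is indecomposable, then each $g\in\RR(V)$ has exactly one soul $S_g$,
and $g\mapsto S_g$ is a continuous map $\RR(V)\to\mathcal X(V)$.
\end{thm}

\section{Convergence of souls}
\label{sec: souls}

\begin{proof}[Proof of \textup{(i)}]
Let $S_0$ be a soul whose normal sphere bundle has no section, and suppose that
two souls $S$, $S'$ are disjoint. View $V$ as a vector bundle over $S$. Since
$S'$ misses the zero section, its multiple $\lambda S'$ misses the compact set
$S_0$ when $\lambda$ is large. By (B) the identity of $V$ is homotopic to a map
into $S'$, and hence to a map into $\lambda S'$. So the inclusion of $S_0$ is
homotopic in $V$ to a map $f\colon S_0\to V\setminus S_0$.

Now view $V$ as a vector bundle over $S_0$. Then $f/|f|$ maps $S_0$ to the unit
sphere bundle, and its projection to $S_0$ is homotopic to the identity.
Lifting this homotopy gives a section, which is a contradiction.
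\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We use the notation of (A). The function $b\circ\gamma$ is convex and bounded
on $\mathbb R$, so it is constant. As $\gamma$ meets $C_0$, it lies in $C_0$.
If $\gamma$ lies in $C_i$ with $i<m$, then the distance from $\gamma(t)$ to
$\partial C_i$ is concave and bounded on $\mathbb R$, so it is constant too. As
$\gamma$ meets $C_{i+1}$, it lies in $C_{i+1}$. By induction $\gamma$ lies in
$C_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cont}]
Let $g_j\to g$ in $\RR(V)$, let $S_j$, $S$ be any souls of $g_j$, $g$, and let
$p\colon V\to S$ be the vector bundle given by (B). We show that for large $j$
the soul $S_j$ is the image of a section $\sigma_j$ of $p$, and that $\sigma_j$
converges smoothly to the zero section. Constant sequences then give uniqueness
of the soul, and continuity follows because $\RR(V)$ is metrizable.

Write $\exp_j$, $\exp$ for the exponential maps of $g_j$, $g$. By smooth
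dependence of solutions of differential equations on the data,
$\exp_j\to\exp$ smoothly on compact subsets of $TV$.
\smallskip

{\it Step 1: the souls lie in a compact set.}
By (B) the inclusion of a soul into $V$ is a homotopy equivalence, so the
retraction $V\to S_j$ of (C) restricts to a homotopy equivalence $S\to S_j$.
Looking at mod $2$ fundamental classes we see that $\dim S_j=\dim S$ and that
this map is onto. Hence the $g_j$-diameter of $S_j$ is at most that of $S$,
which is bounded by a constant $R$ independent of $j$.

By (i) there are points $x_j\in S\cap S_j$. Convexity of $S_j$ gives
$S_j=\exp_j(B_j)$, where $B_j$ is the closed $g_j$-ball of radius $R$ about the
origin of $T_{x_j}S_j$. The balls $B_j$ lie in a compact subset of $TV$, so the
souls $S_j$ lie in a compact set $C\subset V$.
\smallskip

{\it Step 2: their tangent spaces approach those of $S$.}
Suppose that, along a subsequence, vectors $v_j\in TS_j$ converge to a vector
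$v$ whose footpoint is in $S$. The geodesic
\[
\exp(tv)=\lim_j\,\exp_j(tv_j),\qquad t\in\mathbb R,
\]
stays in $C$ and meets $S$. By (ii) it lies in $S$, so $v\in TS$.

Applied to vectors $v_j\in B_j$, this shows that every limit point of a
sequence $y_j\in S_j$ lies in $\exp(TS)=S$. So the assumption on the footpoint
always holds. Since $\dim S_j=\dim S$, we conclude that every limit point of a
sequence of planes $T_{y_j}S_j$ is a tangent space of $S$. Note that all these
planes lie in a compact set, the Grassmann bundle over $C$.
\smallskip

{\it Step 3: the convergence is smooth.}
By Step 2, for large $j$ the soul $S_j$ is transverse to the fibers of $p$.
Then $p\colon S_j\to S$ is a covering. It is also a homotopy equivalence, and
hence a diffeomorphism. Let $\sigma_j$ be its inverse.

Fix $y\in S$. As $S\cap p^{-1}(y)=\{y\}$, Step 2 gives
$T_{\sigma_j(y)}S_j\to T_yS$. So the linear maps
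$d\sigma_j\colon T_yS\to T_{\sigma_j(y)}S_j$, which are inverse to $dp$,
converge to the identity of $T_yS$. Therefore the maps
\[
e_j=\exp_j\circ\, d\sigma_j\colon T_yS\to S_j
\]
converge smoothly on compact sets to $e=\exp\colon T_yS\to S$. The maps
$p\circ e_j$ also converge to $e$, which is a diffeomorphism near the origin.
By the inverse function theorem, on a fixed neighborhood of $y$ we have
$\sigma_j=e_j\circ(p\circ e_j)^{-1}$ for large $j$, and this converges smoothly
to $e\circ e^{-1}$, the zero section. Finitely many such neighborhoods cover
$S$.
\end{proof}

\section{Diffeomorphisms that preserve the soul}
\label{sec: proof}

We now prove Theorem~\ref{thm: main}. Set $S=S_h$, and regard $V$ as the total
space of a Euclidean vector bundle $\nu$ with projection $p\colon V\to S$. Let
$G\subset\Diff V$ consist of the diffeomorphisms that map $S$ onto itself. Let
$O(\nu)\subset G$ be the group of fiberwise isometric automorphisms of $\nu$,
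covering arbitrary diffeomorphisms of $S$.

Up to isomorphism $\ker\pi_{k-1}(\iota_N)$ depends only on the diffeomorphism
type of $N$; see Proposition~\ref{prop: exact} below. So we may take $N$ to be
the unit disk bundle of $\nu$, with $\Int N$ identified with $V$ by
$v\mapsto v/\sqrt{1-|v|^2}$. This identification commutes with $O(\nu)$. Hence
the inclusion $O(\nu)\to\Diff V$ factors through the restriction map
$r\colon\Diff N\to\Diff V$.

For a subgroup $H\subset\Diff V$, let $I_k(H)$ denote the image of $\pi_kH$ in
$\pi_k\Diff V$. We claim that
\begin{equation}\label{form: chain}
\ker\pi_k(\theta_h)\ \subset\ I_k(G)\ =\ I_k(O(\nu))\ \subset\ \im\pi_k(r).
\end{equation}
The last inclusion has just been explained.

To prove the first inclusion, let $\mathcal O\subset\mathcal X(V)$ be the
$\Diff V$-orbit of $S$, and define $\omega\colon\Diff V\to\mathcal O$ by
$\omega(\phi)=\phi(S)$. If an embedding $e\colon S\to V$ is close to the
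inclusion, then $\sigma=e\circ(p\circ e)^{-1}$ is a section of $p$ that depends
only on $e(S)$, and does so continuously. The translation
$v\mapsto v+\sigma(p(v))$ takes $S$ to $e(S)$. Thus $\mathcal O$ is open and
$\omega$ has local sections, so $\omega$ is a fiber bundle with fiber $G$.

The orbit of any other soul is open for the same reason. By
Theorem~\ref{thm: cont} the map $g\mapsto S_g$ therefore takes the
path-component of $h$ into $\mathcal O$. Its composition with $\theta_h$ is
$\omega$, because $\phi(S)$ is the unique soul of $(\phi^{-1})^*h$. Hence
$\ker\pi_k(\theta_h)\subset\ker\pi_k(\omega)=I_k(G)$.

To prove the equality in (\ref{form: chain}) we deform $G$ into $O(\nu)$. For
$\phi\in G$ and $0<s\le 1$ set $\phi_s(v)=s^{-1}\phi(sv)$. In bundle charts
near the zero section $\phi(x,v)=(\alpha(x,v),\beta(x,v))$ with
$\beta(x,0)=0$, so for small $s$
\[
\phi_s(x,v)=\Big(\alpha(x,sv),\ \int_0^1\partial_v\beta(x,tsv)\,v\,dt\Big).
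\]
Thus $(\phi,s)\mapsto\phi_s$ extends continuously to $G\times[0,1]$, and
$\phi_0$ is a vector bundle automorphism of $\nu$. Fiberwise polar
decomposition gives $\phi_0=U\circ A$, where $U\in O(\nu)$, and $A$ covers the
identity and is symmetric and positive definite on each fiber. The path
$U\circ A^t$, $0\le t\le 1$, joins $U$ to $\phi_0$. Both deformations are
continuous in $\phi$ and keep the identity fixed, which proves
(\ref{form: chain}).

By (\ref{form: chain}) the group
$\im\pi_k(\theta_h)\cong\pi_k(\Diff V)/\ker\pi_k(\theta_h)$ surjects onto the
cokernel of $\pi_k(r)$. By Proposition~\ref{prop: exact} this cokernel is
isomorphic to $\ker\pi_{k-1}(\iota_N)$, and Theorem~\ref{thm: main} follows.
\qed

\begin{rmk}\label{rmk: other N}
Let $N$ be any compact manifold with interior $V$, and let $D\subset V$ be the
unit disk bundle of $\nu$. The manifolds $N$ and $D$ differ by the
$h$-cobordism $N\setminus\Int D$. If $\dim N\ge 6$ and
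$\Wh(\pi_1\partial N)=0$, then they are diffeomorphic by the $s$-cobordism
theorem, and Theorem~\ref{thm: main} applies to every $h$.

The diffeomorphism type of $N$ was used only for the last inclusion in
(\ref{form: chain}). Hence for arbitrary $N$ the proof shows that
$\im\pi_k(\theta_h)$ surjects onto
\[
\ker\pi_{k-1}(\iota_N)\,\big/\,\Delta\big(I_k(O(\nu))\big),
\]
where $\Delta$ is as in Proposition~\ref{prop: exact}. We do not claim that the
denominator always vanishes.
\end{rmk}

\section{Pseudoisotopies and diffeomorphisms of the interior}
\label{sec: pseudo}

Let $N$ be any compact manifold with nonempty boundary and with interior $V$.
Fix a collar $\partial N\times[0,1]$ in which $\partial N\times\{1\}$ is the
boundary of $N$, and set $N_0=N\setminus(\partial N\times(0,1])$. The group
$P(\partial N)$ consists of the diffeomorphisms of the collar that equal the
identity near $\partial N\times\{0\}$. The map $\iota_N$ extends them by the
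identity, and so identifies $P(\partial N)$ with the group of diffeomorphisms
of $N$ that equal the identity near $N_0$. As before,
$r\colon\Diff N\to\Diff V$ is the restriction.

\begin{prop}\label{prop: exact}
For $k\ge 2$ there is an exact sequence
\[
\pi_k\Diff N\xrightarrow{\ \pi_k(r)\ }\pi_k\Diff V
\xrightarrow{\ \Delta\ }\pi_{k-1}P(\partial N)
\xrightarrow{\ \pi_{k-1}(\iota_N)\ }\pi_{k-1}\Diff N .
\]
\end{prop}

\begin{proof}
We use the isotopy extension theorem of Palais and Cerf~\cite{Pal, Cer}: for
$e$ near a given $e_0\in\Emb(N_0,V)$ there are $\psi_e\in\Diff V$, continuous
in $e$ and supported in a fixed compact set, with $\psi_e\circ e_0=e$. The
$\psi_e$ extend to $N$ by the identity. So restriction to $N_0$ defines two
Serre fibrations
\[
F_N\to\Diff N\to\Emb(N_0,V),\qquad F_V\to\Diff V\to\Emb(N_0,V),
\]
whose fibers over the inclusion consist of the diffeomorphisms that fix $N_0$
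pointwise. The first projection is the composition of $r$ with the second.

Let $c_s$ be the flow of a vector field on $N$ that equals $(1-t)\partial_t$ on
the collar, where $t$ is the coordinate in $[0,1]$. If $\phi$ lies in $F_N$ or
$F_V$ and $s\ge 0$, then $c_s\circ\phi\circ c_s^{-1}$ is the identity on
\[
c_s(N_0)=N_0\cup\big(\partial N\times[0,1-e^{-s}]\big).
\]
Every compact subset of $V$ lies in $c_s(N_0)$ for large $s$, so letting $s$
run from $0$ to $\infty$ contracts $F_V$. Letting $s$ run from $0$ to $1$
deforms $F_N$ into $P(\partial N)$, while keeping $P(\partial N)$ inside
itself. Hence the inclusion $P(\partial N)\to F_N$ is a homotopy equivalence.

Thus $\pi_k\Diff V\cong\pi_k\Emb(N_0,V)$ and
$\pi_{k-1}P(\partial N)\cong\pi_{k-1}F_N$. With these identifications the
homotopy sequence of the first fibration is the required sequence.
\end{proof}

\end{document}
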